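\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\nres}{\|G\|_{C\to D}}
\newcommand{\sres}{\sigma_{C\to D}(G)}

\title{Reversing Gordon's inequality on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

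\begin{document}

\begin{abstract}
The inequalities of Slepian and Gordon give one-sided bounds for the norm and the smallest singular value of a Gaussian matrix restricted to convex cones $C$ and $D$. We determine the distributions of both quantities up to an error of optimal order. If $V_C,V_D$ are independent and distributed according to the conic intrinsic volumes, then the restricted norm and singular value are within Wasserstein distance $O(\delta^{-1/6})$ of $\sqrt{V_D}+\sqrt{V_C}$ and $(\sqrt{V_D}-\sqrt{V_C})_+$, where $\delta$ is the smaller statistical dimension and the constant is absolute. This turns the comparison theorem of Amelunxen and Lotz into a two-sided estimate and settles their question on asymptotics. The proof rests on a Steiner formula for local extrema, which also yields a tail bound for the distance to ill-posedness in the biconic feasibility problem.
\end{abstract}

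\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the behavior of a Gaussian matrix as an operator between two convex cones. Its extreme singular values govern the stability of convex regularization and the condition of conic feasibility problems. Gaussian comparison inequalities bound these values from one side. The usual way of reversing such bounds is convex duality, which does not apply directly here, because the underlying optimization problems are posed on the sphere.

We show that integral geometry supplies the missing direction. Up to an error of Tracy--Widom size, a Gaussian matrix between cones has the extreme singular values of an ordinary Gaussian matrix \emph{of random format}. Section~\ref{sec:intro-gordon} recalls the known bounds, Sections~\ref{sec:intro-main} and~\ref{sec:intro-feas} state the results, and Section~\ref{sec:context} relates them to earlier work.

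\subsection{Conically restricted operators and comparison inequalities}\label{sec:intro-gordon}

Throughout, $C\subseteq\R^m$ and $D\subseteq\R^n$ are nonzero closed convex cones, $\Pi_D$ is the metric projection onto $D$, and $D^\circ$ is the polar cone. The restricted norm and singular value of $A\in\R^{n\times m}$ are
\[
 \|A\|_{C\to D}:=\max_{x\in C\cap S^{m-1}}\|\Pi_D(Ax)\|,\qquad
 \sigma_{C\to D}(A):=\min_{x\in C\cap S^{m-1}}\|\Pi_D(Ax)\|.
\]
We omit the subscripts if both cones are full spaces. Let $G\in\R^{n\times m}$, $g\in\R^m$, $g'\in\R^n$ and $\gamma\in\R$ be independent standard Gaussians. Building on~\cite{Gor85}, Amelunxen and Lotz~\cite[Thm.~1.1 and Sec.~4.3]{AL14} proved that for increasing $f$,
\begin{align}
 \E f(\nres+\gamma)&\le \E f\big(\|\Pi_D(g')\|+\|\Pi_C(g)\|\big),\label{eq:AL-norm}\\
 \E f(\sres+\gamma)&\ge \E f\big(\|\Pi_D(g')\|-\|\Pi_C(g)\|\big),\label{eq:AL-sval}
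\end{align}
and that $\gamma$ may be dropped from~\eqref{eq:AL-norm} if $f$ is also convex. They asked whether the resulting estimates are asymptotically exact~\cite[Sec.~6]{AL14}.

\subsection{Intrinsic volumes as random dimensions}\label{sec:intro-main}

The conic intrinsic volumes $v_0(C),\dots,v_m(C)$ are nonnegative and sum to one, cf.\ Section~\ref{sec:intrvol}. Let $V_C,V_D$ be independent random variables with $\Prob\{V_C=k\}=v_k(C)$ and $\Prob\{V_D=\ell\}=v_\ell(D)$. The statistical dimension is $\delta(C):=\E V_C$, the Gaussian width is $w(C):=\E\|\Pi_C(g)\|$, and we abbreviate
\[
 \delta:=\min\{\delta(C),\delta(D)\}.
\]
The letter $K$ denotes a positive absolute constant whose value may change from one occurrence to the next. Our main result is the following.

\begin{theorem}\label{thm:main}
For all nonzero closed convex cones $C,D$ and every $1$-Lipschitz function $f\colon\R\to\R$,
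\begin{align}
 \Big|\E f(\nres)-\E f\big(\sqrt{V_D}+\sqrt{V_C}\big)\Big|&\le K\delta^{-1/6},\label{eq:main-norm}\\
 \Big|\E f(\sres)-\E f\big((\sqrt{V_D}-\sqrt{V_C})_+\big)\Big|&\le K\delta^{-1/6}.\label{eq:main-sval}
\end{align}
In neither inequality can the exponent $1/6$ be increased.
\end{theorem}

These estimates are two-sided, they involve neither $\gamma$ nor the ambient dimensions, and $f$ need not be monotone or convex. In particular, they measure how much is lost in~\eqref{eq:AL-norm} and~\eqref{eq:AL-sval}.

\begin{corollary}\label{cor:reverse}
We have
\begin{equation}\label{eq:reverse}
 w(C)+w(D)-K\delta^{-1/6}\le\E\nres\le w(C)+w(D).
\end{equation}
For every $1$-Lipschitz $f$, the two sides of~\eqref{eq:AL-norm} differ by at most $K\delta^{-1/6}$, and the two sides of~\eqref{eq:AL-sval} differ by at most $\E(\sqrt{V_C}-\sqrt{V_D})_++K\delta^{-1/6}$.
\end{corollary}

The additional term reflects that $\sres$ cannot be negative. For $f(t)=t$ it is the actual difference, up to $K\delta^{-1/6}$, and if $\delta(D)>\delta(C)$ it is at most $2/(\sqrt{\delta(D)}-\sqrt{\delta(C)})$. First order asymptotics and a central limit theorem are derived in Section~\ref{sec:consequences}.

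For rare events we have a second comparison, in which the error is multiplicative. Let $G_{\ell\times k}$ denote a standard Gaussian $(\ell\times k)$-matrix.

\begin{theorem}\label{thm:domination}
For every Borel function $f\colon\R_+\to\R_+$ with $f(0)=0$,
\begin{align*}
 \E f(\nres)&\le 2\sum_{k,\ell\ge1}v_k(C)\,v_\ell(D)\,\E f(\|G_{\ell\times k}\|),\\
 \E f(\sres)&\le 2\sum_{\ell\ge k\ge1}v_k(C)\,v_\ell(D)\,\E f(\sigma(G_{\ell\times k})).
\end{align*}
Both are equalities if $C$ is a ray, so the factor $2$ is optimal.
\end{theorem}

\subsection{The biconic feasibility problem}\label{sec:intro-feas}

A matrix $A$ is primal feasible if $Ax\in D^\circ$ for some nonzero $x\in C$, and dual feasible if $-A^Ty\in C^\circ$ for some nonzero $y\in D$. Matrices with both properties form the set $\Sigma$ of ill-posed inputs. If both cones have nonempty interior, then by~\cite[Sec.~2.2]{AL14} the set $\Sigma$ has measure zero and
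\begin{equation}\label{eq:dist}
 \dist(A,\Sigma)=\max\{\sigma_{C\to D}(A),\sigma_{D\to C}(-A^T)\}.
\end{equation}
Renegar's condition number is $\mathcal R_{C,D}(A):=\|A\|/\dist(A,\Sigma)$. The bounds for $\Prob\{\dist(G,\Sigma)\le u\}$ that follow from~\eqref{eq:AL-sval} do not tend to zero with $u$, see~\cite[Sec.~5.3]{AL14}. Theorem~\ref{thm:domination} removes this defect.

\begin{corollary}\label{cor:renegar}
If $C$ and $D$ have nonempty interior, then for all $u>0$,
\[
 \Prob\{\dist(G,\Sigma)\le u\}\le 4\sqrt\delta\,u,\qquad
 \E\log\mathcal R_{C,D}(G)\le 1+\log\big(4\sqrt\delta\,(\sqrt m+\sqrt n)\big).
\]
\end{corollary}

\subsection{Context and contributions}\label{sec:context}

\subsubsection{Earlier work}
The convex Gaussian min-max theorem of Thrampoulidis, Oymak and Hassibi~\cite{TOH15}, which develops an idea of Stojnic~\cite{Sto13}, reverses Gordon's inequality for convex-concave problems. In this spirit, Oymak and Tropp~\cite{OT18} determine $\min_{x\in T}\|Gx\|$ to first order for compact convex sets $T$, and prove universality. The set $C\cap S^{m-1}$ is not convex, and the restricted norm is not a saddle point problem at all. For general cones, the threshold at which $\sres$ vanishes is known from~\cite{ALMT14} and from the work of Han and Ren~\cite{HR22}. Goldstein, Nourdin and Peccati~\cite{GNP17} showed that such transitions have a Gaussian profile. For $C=\R^m_+$ and $D=\R^n$, Montanari and Richard~\cite{MR16} obtained the restricted norm to first order by message passing. Kuriki~\cite{Kur05} used the tube method to approximate the far upper tail of $\nres$ for fixed polyhedral cones. We are not aware of an earlier result that gives the values of $\nres$ and $\sres$ for arbitrary cones, even to first order.

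As for condition numbers, Amelunxen and B\"urgisser~\cite{AB15} treat regular cones $C$ with $D=\R^n$, $n<m$, by a tube formula. They bound the expected logarithm of the Grassmann condition number, which is at most Renegar's, by $1.5\log m+1.5$. Corollary~\ref{cor:renegar} gives $\frac12\log(mn)+K$ for Renegar's condition number itself. A tube bound for two cones is announced in~\cite[Sec.~5.3]{AL14}, and~\cite{AL17} analyzes two cones outside an exceptional set of inputs.

Two ideas in our proofs are borrowed. Bounding the law of a Gaussian maximum by counting local maxima face by face is the method of Aza\"{\i}s and Wschebor~\cite{AW08}. The fact that a weak external field removes the superfluous critical points of a random quadratic form is the topology trivialization of Fyodorov and Le Doussal~\cite{FLD14}. Fyodorov and Tublin~\cite{FT19} studied it for least squares on the sphere, and formula~\eqref{eq:q} below is a variant of their Bessel function formula.

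\subsubsection{Contributions}
We first prove an exact Steiner formula for the local extrema of a conically restricted Gaussian matrix (Proposition~\ref{prop:steiner}). It shows that there are about two local maxima on average, and that their values are distributed as in the unrestricted problem of format $V_D\times V_C$. This gives Theorem~\ref{thm:domination}. It does not give Theorem~\ref{thm:main}, since choosing the best local maximum could bias the format. To exclude this we rotate the matrix into an external field. After an angle of order $\delta^{-1/6}$ there is typically only one local maximum, and the counting formula becomes an approximate identity of distributions. For smaller angles, a dimension-free bound on the centered derivative of the optimal value shows that little bias can accumulate.

\section{Local extrema of conically restricted operators}\label{sec:local}

In Section~\ref{sec:intrvol} we collect the facts from conic integral geometry that we use. Section~\ref{sec:steiner} contains the counting formula and the proof of Theorem~\ref{thm:domination}. Section~\ref{sec:zero} deals with the value zero, which the counting formula does not see.

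\subsection{Intrinsic volumes}\label{sec:intrvol}

For a face $F$ of a polyhedral cone $C$, let $P_F$ and $P_{F^\perp}$ be the orthogonal projections onto $\spa F$ and $F^\perp$. The normal cone $N_F:=C^\circ\cap F^\perp$ spans $F^\perp$. If $\alpha(\cdot)$ denotes the standard Gaussian measure of a cone within its span, then
\begin{equation}\label{eq:vk}
 v_k(C)=\sum_{\dim F=k}\alpha(F)\,\alpha(N_F).
\end{equation}
Polyhedral cones are dense among all closed convex cones with respect to the Hausdorff distance of their intersections with the sphere, and the $v_k$ extend continuously. Moreover,
\begin{equation}\label{eq:chibar}
 \|\Pi_C(g)\|\sim\chi_{V_C},\qquad \Var V_C\le2\delta(C),
\end{equation}
where $\chi_k$ is a chi variable with $k$ degrees of freedom and $\chi_0=0$. See~\cite{MT14} for these facts. The variance bound implies
\begin{equation}\label{eq:conc}
 \E\big(\sqrt{V_C}-\sqrt{\delta(C)}\big)^2\le2,\qquad \Prob\{V_C\le\delta(C)/2\}\le 8/\delta(C).
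\end{equation}
Since a nonzero cone contains a ray, we always have $\delta\ge1/2$.

Moving each of the two cones by at most $\eta$ changes $\nres$ and $\sres$ by at most $2\eta\|G\|$. It is therefore enough to prove Theorem~\ref{thm:main} for polyhedral cones. The same holds for Theorem~\ref{thm:domination}, because an inequality between finite measures on $(0,\infty)$ can be tested on continuous functions of compact support. \emph{From here until the end of Section~\ref{sec:interpolation}, the cones are polyhedral}, except in the proof of Corollary~\ref{cor:renegar}.

\subsection{A Steiner formula for local extrema}\label{sec:steiner}

Let $h\in\R^n$ be a standard Gaussian vector independent of $G$. For $\theta\in[0,\pi/2]$ we write $c=\cos\theta$, $s=\sin\theta$, and
\[
 z(x):=c\,Gx+s\,h,\qquad \varphi(x):=\|\Pi_D(z(x))\|.
\]
Let $\Phi^+_{C,D}(\theta)$ and $\Phi^-_{C,D}(\theta)$ be the maximum and the minimum of $\varphi$ on $C\cap S^{m-1}$. At $\theta=0$ these are $\nres$ and $\sres$, and at $\theta=\pi/2$ both equal $\|\Pi_D(h)\|$. To a point $x$ with $\varphi(x)>0$ we attach
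\begin{equation}\label{eq:marks}
 \rho:=\varphi(x),\qquad y:=\Pi_D(z(x))/\rho,\qquad \tau:=\ip{s\,Gx-c\,h}{y}.
\end{equation}
As $\frac12\|\Pi_D(\cdot)\|^2$ has gradient $\Pi_D$, we have $\nabla\varphi(x)=c\,G^Ty$ and $\partial_\theta\varphi(x)=-\tau$.

By a \emph{local extremum of type $+$} (respectively $-$) we mean a local maximizer (respectively minimizer) of $\varphi$ on $C\cap S^{m-1}$ \emph{with $\rho>0$}. Critical points are also understood to have $\rho>0$. For Borel sets $B\subseteq(0,\infty)\times\R$ define
\[
 \mu^\pm_{C,D,\theta}(B):=\E\,\#\{\text{local extrema of type $\pm$ with }(\rho,\tau)\in B\}.
\]
In the unrestricted case $C=\R^k$, $D=\R^\ell$ we write $\mu^\pm_{k,\ell,\theta}$ and $\Phi^\pm_{k,\ell}$. In this case there are almost surely finitely many critical points. For $\theta=0$ they are singular vectors, and for $0<\theta<\pi/2$ see Lemma~\ref{lem:secular}.

\begin{proposition}\label{prop:steiner}
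For polyhedral cones $C,D$ and $0\le\theta<\pi/2$,
\[
 \mu^\pm_{C,D,\theta}=\sum_{k,\ell\ge1}v_k(C)\,v_\ell(D)\,\mu^\pm_{k,\ell,\theta}.
\]
\end{proposition}

\begin{proof}
Let $F,E$ be faces of $C,D$ of dimensions $k,\ell\ge1$. The \emph{block} $(P_EGP_F,P_Eh)$ defines an unrestricted problem of format $\ell\times k$, whose objective is $\|P_Ez(x)\|$ on the unit sphere of $\spa F$. For a critical point $x$ of this problem, with $y=P_Ez(x)/\|P_Ez(x)\|$, consider the conditions
\begin{align}
 x&\in\relint F, & y&\in\relint E,\label{eq:inner}\\
 \pm P_{F^\perp}G^Ty&\in N_F, & P_{E^\perp}z(x)&\in N_E.\label{eq:outer}
\end{align}
Given the block, the first vector in~\eqref{eq:outer} is a function of $P_EGP_{F^\perp}$ and the second is a function of $(P_{E^\perp}GP_F,P_{E^\perp}h)$. They are independent standard Gaussian vectors in $F^\perp$ and $E^\perp$. So~\eqref{eq:outer} has conditional probability $\alpha(N_F)\alpha(N_E)$. Moreover, almost surely neither vector lies on the relative boundary of its cone, for any pair of faces and any critical point. We assume this from now on. Since $\Pi_D=P_E$ on $E+N_E$, conditions~\eqref{eq:inner} and~\eqref{eq:outer} then imply
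\begin{equation}\label{eq:locally}
 \varphi=\|P_Ez(\cdot)\|\quad\text{in a neighborhood of }x\text{ in }\R^m.
\end{equation}

We claim that the local extrema of type $\pm$ of $\varphi$ that satisfy~\eqref{eq:inner} are exactly the local extrema of type $\pm$ of the block that satisfy~\eqref{eq:inner} and~\eqref{eq:outer}. Put $\bar\varphi(x'):=\varphi(x'/\|x'\|)$.

Let $x$ be a local extremum of $\varphi$ satisfying~\eqref{eq:inner}. From $y\in\relint E$ we get $\Pi_D(z(x))=P_Ez(x)$ and $P_{E^\perp}z(x)\in N_E$. The first order condition for $\bar\varphi$ on $C$ reads $\pm(G^Ty-\ip{Gx}{y}x)\in N_F$. Hence $x$ is a critical point of the block and~\eqref{eq:outer} holds. By~\eqref{eq:locally}, it is a local extremum of the block.

Conversely, let $x$ be a local extremum of the block satisfying both conditions. By~\eqref{eq:locally}, $\bar\varphi$ is smooth near $x$, and $\pm\nabla\bar\varphi(x)=\pm c\,P_{F^\perp}G^Ty\in\relint N_F$. So there is $\eta>0$ with $\pm\ip{\nabla\bar\varphi(x)}{P_{F^\perp}x'}\le-\eta\|P_{F^\perp}x'\|$ for all $x'\in C$. By continuity of the gradient,
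\[
 \pm\bar\varphi(x')\le\pm\bar\varphi(P_Fx')\le\pm\bar\varphi(x)\qquad\text{for }x'\in C\text{ near }x.
\]
This proves the claim.

The law of the block is invariant under $O(\spa F)\times O(\spa E)$. This group rotates $x$ and $y$ separately and preserves $(\rho,\tau)$. Averaging over it, we see that~\eqref{eq:inner} contributes the factor $\alpha(F)\alpha(E)$. The pair $(F,E)$ thus contributes $\alpha(F)\alpha(N_F)\alpha(E)\alpha(N_E)\,\mu^\pm_{k,\ell,\theta}$. Every local extremum belongs to exactly one pair, and~\eqref{eq:vk} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
Take $\theta=0$. Almost surely, the unrestricted problem has exactly two local extrema of type $+$, both of value $\|G_{\ell\times k}\|$. It has two of type $-$, of value $\sigma(G_{\ell\times k})$, if $k\le\ell$, and none otherwise. A global extremum of positive value is a local one, so the inequalities follow from Proposition~\ref{prop:steiner}. If $C$ is a ray, then $v_1(C)=1/2$ and both sides equal $\E f(\chi_{V_D})$.
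\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renegar}]
Edelman's bound~\cite{Ede88} states that $\Prob\{\sigma(G_{k\times k})\le u\}\le\sqrt k\,u$. Adding rows does not decrease $\sigma$, so Theorem~\ref{thm:domination} gives
\[
 \Prob\{0<\sres\le u\}\le2u\,\E\sqrt{\min\{V_C,V_D\}}\le2\sqrt\delta\,u.
\]
The same holds for $\sigma_{D\to C}(-G^T)$. The first claim follows from~\eqref{eq:dist} and $\Prob\{G\in\Sigma\}=0$. Integrating it gives $\E\log(1/\dist(G,\Sigma))\le1+\log(4\sqrt\delta)$. Finally, $\E\log\|G\|\le\log(\sqrt m+\sqrt n)$.
\end{proof}

\subsection{The probability of a positive value}\label{sec:zero}

\begin{lemma}\label{lem:zero}
For $0<\theta<\pi/2$,
\[
 \Prob\{\Phi^\pm_{C,D}(\theta)>0\}\ge\sum_{k,\ell\ge1}v_k(C)v_\ell(D)\,\Prob\{\Phi^\pm_{k,\ell}(\theta)>0\}-\sum_{k\ge1}\frac{v_k(C)v_k(D)}{ks^2}.
\]
\end{lemma}

\begin{proof}
Note that $\sum_{k,\ell\ge1}v_k(C)v_\ell(D)\le1-v_0(D)$. For a fixed unit vector $x\in C$ we have $\varphi(x)\sim\chi_{V_D}$. Hence
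\begin{equation}\label{eq:zero-max}
 \Prob\{\Phi^+_{C,D}(\theta)=0\}\le v_0(D),
\end{equation}
which settles the sign $+$.

If $\Phi^-_{C,D}(\theta)=0$, then the polyhedron $\{x\in C: z(x)\in D^\circ\}$ contains a unit vector. Let $x$ be its point of least norm, so that $\|x\|\le1$. The case $x=0$ requires $h\in D^\circ$, which has probability $v_0(D)$. Otherwise let $F$ be the face with $x\in\relint F$. The optimality conditions provide $y\in D$ with $\ip{y}{z(x)}=0$ and $-x-G^Ty\in N_F$. Here $y\neq0$, since $N_F\perp x$. If $E$ is the face with $y\in\relint E$, then $z(x)\in N_E$. Thus~\eqref{eq:inner} and~\eqref{eq:outer} hold with the sign $-$, and
\[
 P_Ez(x)=0,\qquad x=-P_FG^Ty.
\]
Almost surely these two equations have no solution in $\spa F\times\spa E$ if $k<\ell$. If $k\ge\ell$ they have exactly one, which depends equivariantly on the block, and $x=-(s/c)(P_EGP_F)^\dagger P_Eh$. Given the block, the vectors in~\eqref{eq:outer} are again independent, centered and isotropic Gaussians. The computation in the proof of Proposition~\ref{prop:steiner} and a union bound give
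\[
 \Prob\{\Phi^-_{C,D}(\theta)=0\}\le v_0(D)+\sum_{k\ge\ell\ge1}v_k(C)v_\ell(D)\,\Prob\{s\|G_{\ell\times k}^\dagger h\|\le c\},
\]
where now $h\in\R^\ell$. If $k>\ell$, the last event implies $\Phi^-_{k,\ell}(\theta)=0$, since we can reach the sphere by adding an element of the kernel. If $k=\ell$, the vector $(G_{k\times k}^{-1}h,-1)$ spans the kernel of $(G_{k\times k},h)$, a uniformly random line in $\R^{k+1}$. The event says that the squared last coordinate of a unit vector on this line is at least $s^2$. By Markov's inequality, its probability is at most $1/((k+1)s^2)$. Taking complements gives the claim.
\end{proof}

\section{Comparison with matrices of random format}\label{sec:comparison}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:unrestricted} states what is needed about the unrestricted problem, Section~\ref{sec:interpolation} transfers it to cones, and Section~\ref{sec:consequences} compares the outcome with the earlier bounds. The total mass of a measure $\mu$ is denoted by $|\mu|$.

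\subsection{The unrestricted problem}\label{sec:unrestricted}

\begin{proposition}\label{prop:unrestricted}
Let $k,\ell\ge1$, $r:=\min\{k,\ell\}$ and $0<\theta<\pi/2$. Then
\begin{enumerate}
 \item $|\mu^\pm_{k,\ell,\theta}|\le3$ and $\int(\tau\mp s\sqrt k)^2\,d\mu^\pm_{k,\ell,\theta}\le K$;
 \item $|\mu^\pm_{k,\ell,\theta}|\le\Prob\{\Phi^\pm_{k,\ell}(\theta)>0\}+K\exp(-rs^6/K)$;
 \item $\E\big|\Phi^\pm_{k,\ell}(0)-(\sqrt\ell\pm\sqrt k)_+\big|\le Kr^{-1/6}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}. Estimates of type~(3) are known, see~\cite{LR10,FS10}. We include a proof because we need both edges of the spectrum, uniformly in all formats.

\subsection{Interpolation}\label{sec:interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat both signs at once and drop the superscript $\pm$. By approximation, assume that $f$ is continuously differentiable with $|f'|\le1$. For the sign $+$ we may also assume $\delta(C)\le\delta(D)$, because $\nres=\|G^T\|_{D\to C}$. Put $d:=\sqrt{\delta(C)}$ and
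\[
 Y(\theta):=\big(\Phi_{C,D}(\theta)\pm(1-\cos\theta)\,d\big)_+.
\]
Define a second process by drawing $(k,\ell)=(V_C,V_D)$, then Gaussian data of this format, and setting
\[
 \tilde Y(\theta):=\begin{cases}\big(\Phi_{k,\ell}(\theta)\pm(1-\cos\theta)\,d\big)_+&\text{if }k\ell\ne0,\\ (\chi_\ell\pm d)_+&\text{if }k\ell=0.\end{cases}
\]
Then $Y(0)$ is the quantity of interest. By~\eqref{eq:chibar}, both $Y(\pi/2)$ and $\tilde Y(\pi/2)$ have the law of $(\chi_{V_D}\pm d)_+$.

\smallskip\noindent\emph{Step 1: the derivatives.}
The function $\Phi=\Phi_{C,D}$ is Lipschitz in $\theta$ with constant $\|G\|+\|h\|$. By Fubini's theorem, for almost every $\theta$ it is almost surely differentiable at $\theta$. If $\Phi'(\theta)$ exists, $\Phi(\theta)>0$, and $x$ is a global extremum at $\theta$, then $\Phi-\varphi(x)$ has an extremum at $\theta$. Hence $\Phi'(\theta)=-\tau$ in the notation of~\eqref{eq:marks}.

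Let $\nu_\theta$ be the law of $(\Phi(\theta),-\Phi'(\theta))$ restricted to the event $\Phi(\theta)>0$. Let $\tilde\nu_\theta$ be the sum over $k,\ell\ge1$ of the corresponding measures for $\Phi_{k,\ell}$, with weights $v_k(C)v_\ell(D)$. Writing $\mu_\theta:=\mu_{C,D,\theta}$, we obtain from Proposition~\ref{prop:steiner} that
\begin{equation}\label{eq:common}
 \nu_\theta\le\mu_\theta\qquad\text{and}\qquad\tilde\nu_\theta\le\mu_\theta.
\end{equation}
Set
\[
 \xi_\theta(\rho,\tau):=f'\big(\rho\pm(1-c)d\big)\,1\{\rho\pm(1-c)d>0\}\,(\tau\mp sd).
\]
For almost every $\theta$, the derivative of $f(Y(\theta))$ equals $-\xi_\theta(\Phi,-\Phi')$ where $\Phi>0$. Where $\Phi=0$, it vanishes for the sign $-$ and is at most $d$ in absolute value for the sign $+$. In the latter case, the expected contribution is at most $d\,v_0(D)\le8\delta^{-1/2}$ by~\eqref{eq:zero-max} and~\eqref{eq:conc}. For $\tilde Y$ there is no such contribution. Integrating over $\theta$,
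\begin{equation}\label{eq:integrated}
 \big|\E f(Y(0))-\E f(\tilde Y(0))\big|\le K\delta^{-1/2}+\int_0^{\pi/2}\Big|\int\xi_\theta\,d\nu_\theta-\int\xi_\theta\,d\tilde\nu_\theta\Big|\,d\theta.
\end{equation}

\smallskip\noindent\emph{Step 2: the two measures nearly exhaust $\mu_\theta$.}
Propositions~\ref{prop:steiner} and~\ref{prop:unrestricted}(1), together with~\eqref{eq:conc}, give
\[
 \int\xi_\theta^2\,d\mu_\theta\le\sum_{k,\ell\ge1}v_k(C)v_\ell(D)\big(K+6(\sqrt k-d)^2\big)\le K.
\]
By~\eqref{eq:conc}, we have $\min\{V_C,V_D\}>\delta/2$ outside an event of probability at most $16/\delta$. So Proposition~\ref{prop:unrestricted}(2) and Lemma~\ref{lem:zero} yield
\[
 |\mu_\theta|-|\tilde\nu_\theta|\le\frac K{\delta s^6},\qquad |\tilde\nu_\theta|-|\nu_\theta|\le\frac K{\delta s^2}.
\]
By~\eqref{eq:common}, the measures $\mu_\theta-\nu_\theta$ and $\mu_\theta-\tilde\nu_\theta$ are nonnegative and dominated by $\mu_\theta$, and we have just shown that each has mass at most $K\min\{1,\delta^{-1}s^{-6}\}$. Applying the Cauchy--Schwarz inequality to both,
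\[
 \Big|\int\xi_\theta\,d\nu_\theta-\int\xi_\theta\,d\tilde\nu_\theta\Big|\le K\min\{1,\delta^{-1/2}s^{-3}\}.
\]
Since $s\ge2\theta/\pi$, the right-hand side of~\eqref{eq:integrated} is at most $K\delta^{-1/6}$.

\smallskip\noindent\emph{Step 3: the endpoint.}
Let $X:=|\tilde Y(0)-(\sqrt{V_D}\pm\sqrt{V_C})_+|$. By Proposition~\ref{prop:unrestricted}(3) and~\eqref{eq:conc}, the event $V_CV_D\ne0$ contributes at most $K\delta^{-1/6}$ to $\E X$. Its complement has probability at most $16/\delta$. There we have $X\le|\chi_{V_D}-\sqrt{V_D}|+|\sqrt{V_C}-d|$, and this bound has second moment at most $K$. So the complement contributes at most $K\delta^{-1/2}$. This proves~\eqref{eq:main-norm} and~\eqref{eq:main-sval}.

\smallskip\noindent\emph{Optimality.}
For $C=\R^m$ and $D=\R^{2m}$ the variables $V_C,V_D$ are constant and $\delta=m$. Both $m^{1/6}(\|G\|-\sqrt{2m}-\sqrt m)$ and $m^{1/6}(\sigma(G)-\sqrt{2m}+\sqrt m)$ converge in law to nonzero multiples of a Tracy--Widom variable~\cite{Joh01,FS10}. For $f(t)=|t-(\sqrt{2m}\pm\sqrt m)|$ and large $m$, the left-hand sides are therefore at least $m^{-1/6}/K$.
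\end{proof}

\subsection{Comparing bounds}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:reverse}]
Inequalities~\eqref{eq:AL-norm} and~\eqref{eq:AL-sval} express stochastic orderings. If $X$ is stochastically smaller than $X'$, a monotone coupling shows that $|\E f(X)-\E f(X')|\le\E X'-\E X$ for all $1$-Lipschitz $f$. So it suffices to compare the means. From $\Var\chi_k\le1$ we get $0\le\sqrt k-\E\chi_k\le k^{-1/2}$ for $k\ge1$. By~\eqref{eq:chibar} and~\eqref{eq:conc}, this gives $0\le\E\sqrt{V_C}-w(C)\le K\delta^{-1/2}$, and likewise for $D$. Theorem~\ref{thm:main} with $f(t)=t$ now yields
\begin{align*}
 \E\nres&=w(D)+w(C)+O(\delta^{-1/6}),\\
 \E\sres&=w(D)-w(C)+\E(\sqrt{V_C}-\sqrt{V_D})_++O(\delta^{-1/6}).
\end{align*}
The bound on the additional term stated after the corollary follows from~\eqref{eq:conc} and the inequality $(a-b)_+\le a^2/(4b)$, with $b=\sqrt{\delta(D)}-\sqrt{\delta(C)}$.
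\end{proof}

The first part of the next corollary confirms the asymptotics proposed for rectangular matrices in~\cite[Sec.~6]{AL14}, with a bounded error. The second part identifies the fluctuations.

\begin{corollary}\label{cor:clt}
Let $X^+:=\nres$, $X^-:=\sres$ and $x^\pm:=(\sqrt{\delta(D)}\pm\sqrt{\delta(C)})_+$.
\begin{enumerate}
 \item For all $u>0$ we have $\Prob\{|X^\pm-x^\pm|>K+u\}\le2e^{-u^2/2}$.
 \item Consider a sequence of pairs of cones with $\delta\to\infty$, $\Var V_C/\delta(C)\to p$ and $\Var V_D/\delta(D)\to q$. Then $X^+-x^+$ converges in law to $\frac12\sqrt{p+q}\,\gamma$. If $x^-\to\infty$, then so does $X^--x^-$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Theorem~\ref{thm:main} and~\eqref{eq:conc} give $|\E X^\pm-x^\pm|\le K$. Since $X^\pm$ is a $1$-Lipschitz function of $G$, Gaussian concentration applies.

(2) By~\cite[Thm.~1.1]{GNP17}, the standardized variable $V_C$ is asymptotically normal if $\delta(C)\to\infty$ and $\liminf\Var V_C/\delta(C)>0$. Thus $(V_C-\delta(C))/\sqrt{\delta(C)}$ converges in law to $\sqrt p\,\gamma$ if $p>0$, and by Chebyshev's inequality also if $p=0$. Hence $\sqrt{V_C}-\sqrt{\delta(C)}$ converges in law to $\frac12\sqrt p\,\gamma$. The same holds for $D$, and the claim follows from independence and Theorem~\ref{thm:main}.
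\end{proof}

\begin{example}[Orthants]
For $C=D=\R^m_+$ the variables $V_C,V_D$ are binomial with parameters $m$ and $1/2$. By Theorem~\ref{thm:main}, as $m\to\infty$,
\[
 \|G\|_{C\to C}-\sqrt{2m}\longrightarrow\tfrac12\gamma,\qquad \sigma_{C\to C}(G)\longrightarrow\tfrac12\gamma_+\qquad\text{in law}.
\]
In particular, $\sigma_{C\to C}(G)$ need not be of order $\delta(C)^{-1/2}$. This answers the question about square matrices in~\cite[Sec.~6]{AL14} in the negative.
\end{example}

\section{Conclusion}

The intrinsic volumes determine the extreme singular values of a Gaussian matrix between convex cones up to $O(\delta^{-1/6})$, and they bound the probabilities of rare positive values up to a factor of two. We close with two questions that our method leaves open.

{\bf An exact lower bound.} Theorem~\ref{thm:domination} bounds the tail of $\nres$ by twice the tail of $\|G_{V_D\times V_C}\|$. Is the latter tail always a lower bound? This would remove the constant $K$ from~\eqref{eq:reverse} in favor of an explicit quantity.

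{\bf Other ensembles.} Corollary~\ref{cor:clt}(1) does not extend to all subgaussian matrices. Take $C=\R^m$, $D=\R^n_+$, and independent copies of a bounded standardized variable $\xi$ with $\E\xi_+^2>1/2$. The first column alone gives a restricted norm of at least $(1-o(1))(n\E\xi_+^2)^{1/2}$, which exceeds $\sqrt{n/2}+\sqrt m$ if $m/n$ is small. Related failures of universality are noted in~\cite{OT18}. For which cones is the first order behavior universal?

\appendix

\section{The unrestricted problem -- proofs}\label{sec:appendix}

Here we prove Proposition~\ref{prop:unrestricted}. The plan is to write $\mu^\pm_{k,\ell,\theta}$ as an explicit function of $\theta$ times a factor that does not depend on $\theta$. That factor never has to be computed. The estimates follow by comparing different angles and using that the total mass is always at most three.

Throughout, $G\in\R^{\ell\times k}$, $h\in\R^\ell$, $r=\min\{k,\ell\}$, $R:=\max\{k,\ell\}$, $0<\theta<\pi/2$ and $\e:=\tan\theta$.

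\subsection{The secular equation}

Almost surely, $W:=G^TG$ has $r$ simple nonzero eigenvalues $\lambda_1>\dots>\lambda_r$, and the coordinates $\beta_1,\dots,\beta_r$ of $G^Th$ along the corresponding unit eigenvectors are nonzero. At a critical point $x$ we have $G^Ty=ax$ with $a=\ip{Gx}{y}=c\rho+s\tau$. Equivalently,
\begin{equation}\label{eq:multiplier}
 (\lambda-W)x=\e\,G^Th,\qquad\text{where}\quad\lambda:=a\rho/c=\rho^2+\e\rho\tau.
\end{equation}
We call $\lambda$ the \emph{multiplier} of $x$. The first equation implies, for all unit vectors $x'$,
\begin{equation}\label{eq:difference}
 \|z(x')\|^2-\|z(x)\|^2=c^2\ip{(W-\lambda)(x'-x)}{x'-x}.
\end{equation}
The equation
\begin{equation}\label{eq:secular}
 \sum_{i=1}^r\frac{\beta_i^2}{(\lambda-\lambda_i)^2}=\frac1{\e^2}
\end{equation}
has exactly one root $\lambda^+>\lambda_1$ and exactly one root $\lambda^-<\lambda_r$. By strict convexity, it has at most two roots between consecutive poles.

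\begin{lemma}\label{lem:secular}
Almost surely the following hold.
\begin{enumerate}
 \item There are finitely many critical points, and at most three local extrema of each type.
 \item If $r\ge2$, the number of local extrema of type $\pm$ with multiplier outside $[\lambda_r,\lambda_1]$ is at most $1\{\Phi^\pm_{k,\ell}(\theta)>0\}$.
 \item If $k\le\ell$, then $\lambda^\pm$ is the multiplier of a local extremum of type $\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k>\ell$, then $G^T$ is injective, so a critical point has $\lambda\ne0$ and $x\perp\ker W$. In all cases, therefore,~\eqref{eq:multiplier} shows that a critical point is determined by its multiplier, and that the multiplier solves~\eqref{eq:secular}. This gives finiteness, and also~(1) for $r=1$.

Let $r\ge2$. By~\eqref{eq:difference}, a local extremum of type $\pm$ satisfies $\pm(\lambda-W)\succeq0$ on $x^\perp$. As $x^\perp$ meets every two-dimensional subspace nontrivially, $\lambda\ge\lambda_2$ for type $+$ and $\lambda\le\lambda_{r-1}$ for type $-$. This proves~(1). It also shows that a multiplier outside $[\lambda_r,\lambda_1]$ must be $\lambda^\pm$. In that case $\pm(\lambda-W)\succeq0$ on all of $\R^k$, where for type $-$ and $k>\ell$ we use that $\ker W\subseteq x^\perp$ forces $\lambda\le0$. By~\eqref{eq:difference} the extremum is global, which proves~(2).

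For~(3), the unit vector $\e(\lambda^\pm-W)^{-1}G^Th$ is a global extremum by~\eqref{eq:difference}. Its value is almost surely positive, because $GS^{k-1}$ is a null set in $\R^\ell$.
\end{proof}

\subsection{The Kac--Rice formula}

Let $G'$ be a standard Gaussian $((\ell-1)\times(k-1))$-matrix, $W':=G'^TG'$, and
\[
 \Delta_\pm(\lambda):=\E\big[|\det(\lambda-W')|\;1\{\pm(\lambda-W')\succ0\}\big].
\]
Here $\Delta_\pm=1$ if $k=1$, and $W'=0$ if $\ell=1$. The function $\Delta_+$ is nondecreasing and $\Delta_-$ is nonincreasing.

\begin{lemma}\label{lem:kacrice}
With a constant $Z$ depending only on $k$ and $\ell$, the measure $\mu^\pm_{k,\ell,\theta}$ has the density
\begin{equation}\label{eq:kacrice}
 Z\,c^{k-1}\rho^{\ell-k}\,\Delta_\pm(\rho^2+\e\rho\tau)\,e^{-(\rho^2+\tau^2)/2},\qquad\rho>0,\ \tau\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=\ell=1$ is immediate. Otherwise, our critical points correspond to the critical points with positive value of the smooth Gaussian field $H(x,y):=\ip{z(x)}{y}$ on $S^{k-1}\times S^{\ell-1}$. At a fixed point $(x,y)$ the following are independent: the standard Gaussians $\rho=H(x,y)$ and $\tau=\ip{sGx-ch}{y}$, the compression $G'\colon x^\perp\to y^\perp$ of $G$, and the gradient $(cP_{x^\perp}G^Ty,P_{y^\perp}z(x))$. The gradient is nondegenerate, and its density at zero is $(2\pi)^{-(k+\ell-2)/2}c^{-(k-1)}$. With $a$ and $\lambda$ as in~\eqref{eq:multiplier}, the Hessian is
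\[
 \begin{pmatrix}-ca\,I_{k-1}&c\,G'^T\\ c\,G'&-\rho\,I_{\ell-1}\end{pmatrix}.
\]
The Schur complement of the lower right block is $(c^2/\rho)(W'-\lambda)$, which at a critical point is the Hessian of $\|z(\cdot)\|$. The absolute determinant is thus $c^{2(k-1)}\rho^{\ell-k}|\det(\lambda-W')|$. Almost surely all critical points are nondegenerate~\cite[Prop.~6.5]{AW09}, so type $\pm$ is characterized by $\pm(\lambda-W')\succ0$.

By the Kac--Rice formula~\cite[Thms.~6.2 and~6.4]{AW09}, the expected number of marked critical points is the integral over $(x,y)$ of the density of the gradient at zero, times the conditional expectation of the absolute determinant on the event that the marks lie in the given set. The integrand does not depend on $(x,y)$, and we obtain~\eqref{eq:kacrice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unrestricted}(1)]
Write $\mu_\theta=\mu^\pm_{k,\ell,\theta}$. The bound $|\mu_\theta|\le3$ is Lemma~\ref{lem:secular}(1). For $u<1$ define $\theta'$ by $\tan\theta'=\e/\sqrt{1-u}$. Substituting $\tau'=\sqrt{1-u}\,\tau$ in~\eqref{eq:kacrice} and using $c^{-2}=1+\e^2$, we obtain the identity
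\[
 \int e^{u\tau^2/2}\,d\mu_\theta=\frac{|\mu_{\theta'}|}{\sqrt{1-u}}\Big(1+\frac{s^2u}{1-u}\Big)^{(k-1)/2}.
\]
With $\omega:=s\sqrt{k-1}$ it follows that
\[
 \int e^{u(\tau^2-\omega^2)/2}\,d\mu_\theta\le\frac3{\sqrt{1-u}}\exp\Big(\frac{\omega^2u^2}{2(1-u)}\Big).
\]
Using this for both values of $u$ with $|u|=1/(2+2\omega)$ gives $\int(\tau^2-\omega^2)^2\,d\mu_\theta\le K(1+\omega)^2$. Now $(|\tau|-\omega)^2$ is bounded by $(\tau^2-\omega^2)^2/\omega^2$, which we use for $\omega\ge1$, and by $|\tau^2-\omega^2|$, which we use for $\omega<1$. Therefore
\[
 \int(|\tau|-\omega)^2\,d\mu_\theta\le K.
\]
For fixed $\rho$, the density of $\pm\tau$ in~\eqref{eq:kacrice} is the Gaussian density times a nondecreasing function. So conditionally on $\rho$, the variable $\pm\tau$ is stochastically larger than $\gamma$, and
\[
 \int(|\tau|\mp\tau)^2\,d\mu_\theta\le3\,\E(|\gamma|-\gamma)^2=6.
\]
The last two displays and $|\omega-s\sqrt k|\le1$ prove the claim.
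\end{proof}

\subsection{The location of the multipliers}

We now use the parameter $t:=-\log c>0$, for which
\[
 \e^2=e^{2t}-1,\qquad c/s^2=1/(2\sinh t),\qquad t\ge s^2/2.
\]
Fix either type, and write $\Delta$ for the corresponding function $\Delta_\pm$. Let $q_t$ be the density of the image of~\eqref{eq:kacrice} under $(\rho,\tau)\mapsto\lambda$, so that $\int q_t\le3$. Substituting $\tau=(\lambda/\rho-\rho)/\e$ and then $\rho^2=c|\lambda|e^u$, we get for $\lambda\ne0$
\begin{equation}\label{eq:q}
 q_t(\lambda)=\frac Z2\,\Delta(\lambda)\,|\lambda|^\eta\;\frac{c^{(k+\ell)/2}}{s}\,e^{\lambda/\e^2}\int_\R e^{\eta u-\zeta\cosh u}\,du,\qquad \eta:=\frac{\ell-k}2,\quad\zeta:=\frac{|\lambda|}{2\sinh t}.
\end{equation}
The set on which $q_t$ vanishes does not depend on $t$, and we disregard it. Define
\begin{equation}\label{eq:L}
 L(t,\lambda):=-\frac{k+\ell}2-\frac\lambda{2\sinh^2t}+\coth t\,\sqrt{\zeta^2+\eta^2}
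 =\frac{(\lambda-k-\ell)^2-4k\ell\cosh^2t}{2M(t,\lambda)},
\end{equation}
where
\[
 M(t,\lambda):=\cosh t\,\sqrt{\lambda^2+(\ell-k)^2\sinh^2t}+\lambda+(k+\ell)\sinh^2t>0.
\]
To check the second form in~\eqref{eq:L}, multiply the first by $2M\sinh^2t$, which produces a difference of squares. The first form shows that $L(t,\cdot)$ is convex, and the second shows that its zeros are
\[
 e_\pm(t):=k+\ell\pm2\sqrt{k\ell}\,\cosh t.
\]

\begin{lemma}\label{lem:score}
We have $|\partial_t\log q_t(\lambda)-L(t,\lambda)|\le\coth t$.
\end{lemma}

\begin{proof}
Let $U$ have density proportional to $e^{\eta u-\zeta\cosh u}$, and put $\kappa:=\E[\zeta\cosh U]$. Differentiating~\eqref{eq:q},
\[
 \partial_t\log q_t(\lambda)=-\frac{k+\ell}2-\frac1{e^{2t}-1}-\frac\lambda{2\sinh^2t}+\kappa\coth t.
\]
Integration by parts gives $\E[\zeta\sinh U]=\eta$ and $\Var(\zeta\sinh U)=\kappa$. Since $\zeta\cosh U=(\zeta^2+\zeta^2\sinh^2U)^{1/2}$, two applications of Jensen's inequality yield $\zeta^2+\eta^2\le\kappa^2\le\zeta^2+\eta^2+\kappa$. Hence $0\le\kappa-\sqrt{\zeta^2+\eta^2}\le1$. The claim follows, as $0<1/(e^{2t}-1)\le\coth t$.
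\end{proof}

For $0<t\le1$ we introduce
\[
 b_\pm:=\sqrt R\pm\sqrt r,\qquad p_\pm:=\big(\sqrt R\pm\tfrac12\sqrt r\big)^2,\qquad \Lambda_\pm(t):=\frac{k\ell\,t^3}{b_\pm^2+Rt^2},
\]
and the sets
\[
 A_+(t):=[p_-,e_+(t/2)]\cup[e_+(2t),\infty),\qquad A_-(t):=(-\infty,e_-(2t)]\cup[e_-(t/2),p_+].
\]
Note that $e_\pm(0)=b_\pm^2$ and $rt^3/5\le\Lambda_\pm(t)\le rt$.

\begin{lemma}\label{lem:location}
For $0<t\le1$, either type and either sign, $\int_{A_\pm(t)}q_t\le K\exp(-\Lambda_\pm(t)/K)$.
\end{lemma}

\begin{proof}
Let $t_0,t'\in[t/2,2t]$. Since $|\ell-k|\,t=b_-b_+t\le b_-^2+Rt^2$, we have $M(t',\lambda)\le K(|\lambda|+b_-^2+Rt^2)$. In particular, $M(t',e_\pm(t_0))\le K(b_\pm^2+Rt^2)$. Also $|\cosh^2t_0-\cosh^2t'|\ge|t_0^2-t'^2|$. By~\eqref{eq:L}, the number $L(t',e_\pm(t_0))$ therefore has the sign of $t_0-t'$, and
\begin{equation}\label{eq:L-edge}
 |L(t',e_\pm(t_0))|\ge\frac{|t_0^2-t'^2|}{Kt^3}\,\Lambda_\pm(t).
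\end{equation}

Let $\lambda$ lie in the unbounded part of $A_\pm(t)$. For $t'\in[t,2t]$, convexity gives $L(t',\lambda)\ge L(t',e_\pm(2t))$. We integrate Lemma~\ref{lem:score} over $[t,2t]$, using~\eqref{eq:L-edge} and $\int_t^{2t}\coth t'\,dt'=\log(2\cosh t)\le K$. This gives
\[
 q_t(\lambda)\le Ke^{-\Lambda_\pm(t)/K}q_{2t}(\lambda).
\]

Now let $\lambda$ lie in the bounded part, and let $t'\in[t/2,t]$. By convexity, $L(t',\lambda)$ is at most the larger of its values at the endpoints $e_\pm(t/2)$ and $p_\mp$. The first is covered by~\eqref{eq:L-edge}. At $p=p_\mp$ the numerator in~\eqref{eq:L} is at most $(p-b_+^2)(p-b_-^2)\le-\frac38rR$, and $M(t',p)\le KR$. So $L(t',p)\le-r/K\le-\Lambda_\pm(t)/(Kt)$. Altogether, $L(t',\lambda)\le-(t'^2-t^2/4)\Lambda_\pm(t)/(Kt^3)$, and integration over $[t/2,t]$ gives
\[
 q_t(\lambda)\le Ke^{-\Lambda_\pm(t)/K}q_{t/2}(\lambda).
\]
The lemma follows because $q_{2t}$ and $q_{t/2}$ have mass at most three.
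\end{proof}

Suppose that $k\le\ell$, and write $\lambda^\pm(t)$ for the outer roots of~\eqref{eq:secular}. The squared norm of the first column of $G$ lies between $\lambda^-(t)$ and $\lambda^+(t)$. By Gaussian concentration, it also lies in $[p_-,p_+]$ outside an event of probability $Ke^{-r/K}$. Combining this with Lemmas~\ref{lem:secular}(3) and~\ref{lem:location}, we obtain for $0<t\le1$
\begin{equation}\label{eq:window}
 \Prob\big\{\lambda^\pm(t)\text{ is not between }e_\pm(t/2)\text{ and }e_\pm(2t)\big\}\le Ke^{-\Lambda_\pm(t)/K}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:unrestricted}(2)]
We may assume that $r$ exceeds a fixed absolute constant, as otherwise the claim follows from part~(1). Put $t_1:=\min\{t,1\}\ge s^2/2$ and $I:=[e_-(t_1/2),e_+(t_1/2)]$. By~\eqref{eq:window} at $t_1/4$,
\[
 \Prob\{[\lambda_r,\lambda_1]\not\subseteq I\}\le Ke^{-rt_1^3/K}.
\]
This statement is invariant under transposition of $G$, so it also holds for $k>\ell$. By Lemma~\ref{lem:secular},
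\[
 |\mu^\pm_{k,\ell,\theta}|\le\Prob\{\Phi^\pm_{k,\ell}(\theta)>0\}+3\,\Prob\{[\lambda_r,\lambda_1]\not\subseteq I\}+\int_Iq_t.
\]
If $t\le1$, then $I\subseteq A_+(t)\cup A_-(t)$, and Lemma~\ref{lem:location} bounds the integral by $Ke^{-rt_1^3/K}$. If $t>1$, consider $t'\ge1$ and $\lambda\in I$. The numerator in~\eqref{eq:L} is at most $-4k\ell(\cosh^2t'-\cosh^2\frac12)\le-k\ell\cosh^2t'$, while $M(t',\lambda)\le KR\cosh^2t'$. Hence $L(t',\lambda)\le-r/K\le-\coth t'$ for large $r$. By Lemma~\ref{lem:score} we have $q_t\le q_1$ on $I$, and the same bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unrestricted}(3)]
If $k>\ell$, the claim is trivial for the sign $-$ and follows by transposition for the sign $+$. So let $k\le\ell$. Fix a sign, write $b=b_\pm$, and let $\lambda_*:=\Phi^\pm_{k,\ell}(0)^2$, which is $\lambda_1$ or $\lambda_k$.

As $t$ grows, $\lambda^\pm(t)$ moves away from the spectrum. By~\eqref{eq:secular}, the quotient
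\[
 \frac{(\lambda^\pm(t)-\lambda_*)^2}{e^{2t}-1}=\sum_{i=1}^k\beta_i^2\Big(\frac{\lambda^\pm(t)-\lambda_*}{\lambda^\pm(t)-\lambda_i}\Big)^2
\]
is thus nondecreasing in $t$. Since $e^{2t}-1\ge4(e^{t/2}-1)$, we get $|\lambda^\pm(t)-\lambda_*|\ge2|\lambda^\pm(t/4)-\lambda_*|$, and therefore
\[
 |\lambda^\pm(t/4)-\lambda_*|\le|\lambda^\pm(t)-\lambda^\pm(t/4)|.
\]
Let $t\le1$. We apply~\eqref{eq:window} at $t$ and at $t/4$, noting that $\Lambda_\pm(t/4)\ge\Lambda_\pm(t)/64$. Outside an event of probability $Ke^{-\Lambda_\pm(t)/K}$, both roots lie between $b^2$ and $e_\pm(2t)$, in an interval of length at most $6\sqrt{k\ell}\,t^2$. Hence
\begin{equation}\label{eq:edge}
 \Prob\big\{|\lambda_*-b^2|>12\sqrt{k\ell}\,t^2\big\}\le Ke^{-\Lambda_\pm(t)/K}.
\end{equation}

Given $0<u\le\sqrt k$, choose $t$ such that $3\sqrt{k\ell}\,t^2=u(b+u)$. As $b+u\le3\sqrt\ell$, we have $t\le1$. From $u\sqrt{\ell/k}=u+ub_-/\sqrt k\le b+u$ we get $\ell t^2\le(b+u)^2/3$, so that
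\[
 \Lambda_\pm(t)\ge\frac{k\ell\,t^3}{2(b+u)^2}\ge\frac{(k\ell)^{1/4}u^{3/2}}{K(b+u)^{1/2}}\ge\frac{k^{1/4}u^{3/2}}K.
\]
If $|\sqrt{\lambda_*}-b|>8u$, then $\sqrt{\lambda_*}+b\ge\max\{b,u\}\ge(b+u)/2$, and so $|\lambda_*-b^2|>4u(b+u)$. Thus~\eqref{eq:edge} gives
\[
 \Prob\big\{|\sqrt{\lambda_*}-b|>8u\big\}\le K\exp\big(-k^{1/4}u^{3/2}/K\big).
\]
This also holds for $u>\sqrt k$, because all singular values lie within $\sqrt k+u$ of $\sqrt\ell$ outside an event of probability $2e^{-u^2/2}$~\cite[Thm.~II.13]{DS01}. Integrating over $u$ gives $\E|\sqrt{\lambda_*}-b|\le Kk^{-1/6}$.
\end{proof}

\end{document}
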